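# A short proof of the speed theorem for biased branching random walks on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Gantert, Geldbach and Shi identified the speed of the maximal displacement of a λ-biased branching random walk on a Bienaymé–Galton–Watson tree. We give a short proof of their theorem for all values of the parameters. It uses no zero–one law for the speed, no recurrence/transience classification and no branching process in random environment. It also covers a range of large biases in which a lemma of the original proof fails. The same argument gives the speed of the minimal displacement.

## 1. Introduction

### The model and the theorem

Let $\omega$ be a Galton–Watson tree with root $o$. Its offspring law $(p_k)$ has $p_0=0$, $p_1<1$ and finite mean. For a vertex $x$, write $|x|$ for its height, $\kappa_x$ for its number of children, and $\omega_x$ for the subtree formed by $x$ and its descendants.

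Fix $\lambda\ge0$. The $\lambda$-biased walk $(S_n)$ starts at $o$. From $x\ne o$ it moves to the parent with probability $\lambda/(\lambda+\kappa_x)$ and to each child with probability $1/(\lambda+\kappa_x)$. From $o$ it moves to a uniformly chosen child. Its deterministic speed is denoted by $v_\lambda$.

The branching random walk starts with one particle at $o$. At each step, every particle is independently replaced by a number of children with law $\mu$. Each child takes one independent step of the walk from its parent's position. We assume that $\mu_0=0$ and that $\mu$ has mean $m\in(1,\infty)$.

Let $M_n$ and $N_n$ be the largest and smallest heights of particles in generation $n$. Every particle has a child, so

$$|M_{n+1}-M_n|\le1,\qquad |N_{n+1}-N_n|\le 1. \tag{1}$$

We write $P_\omega$ for probabilities given $\omega$, and $\mathbb P,\mathbb E$ when $\omega$ is averaged as well. By Fubini's theorem, "$\mathbb P$-a.s." is the same as "$P_\omega$-a.s. for almost every $\omega$".

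The speed is defined through the following result about a single walk.

**Theorem A** (Dembo, Gantert, Peres, Zeitouni [2, Theorem 1.1]). *There is a continuous, convex, strictly increasing function $I:[v_\lambda,1]\to[0,\infty)$ with $I(v_\lambda)=0$ such that, for each $a\in(v_\lambda,1]$ and almost every $\omega$,*

$$\tfrac1n\log P_\omega(|S_n|\ge an)\longrightarrow -I(a).$$

We prove the main theorem of [1].

**Theorem 1** ([1, Theorem 1.1]). *Almost surely,*

$$\frac{M_n}{n}\longrightarrow v:=\sup\{a\in[v_\lambda,1]: I(a)\le\log m\}.$$

### Previous work

The only earlier proof I know is that of Berestycki, Gantert, Geldbach and Shi [1]. The upper bound is a first moment estimate. The lower bound follows the classical Hammersley–Kingman–Biggins scheme (see [8, §1.4]): find a surviving embedded process of fast particles, then pass from positive probability to probability one. In [1] this requires:

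- hitting-time estimates taken from inside the proofs of [2];
- a comparison with a branching process in random environment;
- the spectral radius of the walk, and the classification of the branching walk as transient or strongly recurrent;
- a separate zero–one law for each of these regimes, with a further lemma that the particles spread out in the transient one;
- another zero–one law for the environment.

Kaiser, Klötzer, Kolesko and Sava-Huss [3] later proved an analogue on free products of finite groups, also by an embedded process and a zero–one law.

### What is new

Our proof, in Sections 2–4, needs none of the five ingredients above. Apart from textbook facts, it uses only the statement of Theorem A.

We fix a target time, let the population grow freely for a while, and then ask each particle to produce a descendant that makes one long fast run. Given $\omega$, these attempts are independent. The probability that they all fail is summable, so Borel–Cantelli gives the almost sure bound directly.

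This also closes a gap. For large $\lambda$, the embedded process of [1] can die out although $v>0$, and Section 6 gives an example. Finally, Section 5 derives the companion theorem of [1] on $N_n$ from the same proposition. Sections 5 and 6 are not needed for Theorem 1.

Several ingredients have precedents. Cutting paths at first hitting times of levels, and at the last visit to the root, is done in [1, 2]. Lemma 2 is an elementary relative of the flow criteria of Lyons [4] and Benjamini–Peres [5], proved by a KPP-type subsolution argument. Lemma 3 rests on the familiar fact that a newly visited vertex has a fresh subtree, as in [6]. The strategy of waiting and then running occurs for catalytic branching Brownian motion in Bocharov–Harris [7].

## 2. Preliminaries

If $\lambda=0$, then $M_n=n$ and $v=v_\lambda=1$. From now on let $\lambda>0$. The walk has $v_\lambda<1$, so $v>v_\lambda$ by continuity of $I$.

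Let $Z_n$ be the size of generation $n$. We use the standard fact that, for every $r\in(1,m)$,

$$Z_n\ge r^n\quad\text{for all large }n,\text{ almost surely.} \tag{2}$$

To see this, cap the number of children at a value for which the mean still exceeds $r$. The normalized population is then an $L^2$-bounded martingale. The probability that its limit vanishes is a fixed point of the generating function and is less than $1$. Since $\mu_0=0$, it equals $0$.

**Weights.** For every vertex $x$, including the root, put

$$\pi(x,y)=\frac1{\lambda+\kappa_x}\ \text{ if $y$ is a child of $x$},\qquad \pi(x,y)=\frac\lambda{\lambda+\kappa_x}\ \text{ if $y$ is the parent of $x$}.$$

For $x\neq o$ this is the transition probability. For $x=o$ the transition probability lies between $\pi(o,y)$ and $(1+\lambda)\pi(o,y)$.

For a nearest-neighbour path $\gamma$, let $|\gamma|$ be its number of steps. Its *weight* $\pi(\gamma)$ is the product of $\pi$ over those steps. The weight of a set of paths is the sum of their weights. Weights of paths inside $\omega_x$ depend only on $\omega_x$.

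For a measure $\nu$ on paths, $\nu[\eta]$ denotes the mass of the paths that begin with $\eta$. The *trajectory* of a particle is the path formed by the positions of its ancestors and itself.

**Lemma 2.** *For each $r\in(1,m)$ there is $\delta=\delta(r,\mu)>0$ with the following property. Fix $\omega$ and $x\in\omega$. Let $\nu$ be a measure on a finite set $A$ of paths from $x$ such that*

$$\nu[\eta]\le r^{|\eta|}\pi(\eta)\quad\text{for every path $\eta$ from $x$.}$$

*Then, with probability at least $\delta\nu(A)$, the branching random walk started at $x$ produces a particle whose trajectory is in $A$.*

*Proof.* The function $g(z)=1-\sum_k\mu_k(1-z)^k$ is increasing on $[0,1]$, with $g(0)=0$ and $g'(0)=m>r$. Choose $\delta\in(0,1]$ such that $g(z)\ge rz$ on $[0,\delta]$.

Let $F(\eta)$ be the probability that a particle with trajectory $\eta$ has a descendant, possibly itself, with trajectory in $A$. Put

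$$w(\eta)=\frac{\delta\,\nu[\eta]}{r^{|\eta|}\pi(\eta)}\le\delta .$$

We show that $F\ge w$ by backward induction on $|\eta|$. For long paths $w=0$, and for $\eta\in A$ we have $F(\eta)=1$. If $\eta\notin A$ ends at $e$, then $\nu[\eta]=\sum_y\nu[\eta y]$, where $y$ ranges over the neighbours of $e$. The children of a particle behave independently, so

$$F(\eta)\ge g\Big(\sum_y\pi(e,y)F(\eta y)\Big)\ge g\Big(\sum_y\pi(e,y)w(\eta y)\Big)=g\Big(\frac{w(\eta)}r\Big)\ge w(\eta).$$

For the path of length zero, this is the assertion. ∎

**Lemma 3.** *For every measurable set $B$ of trees and every integer $s\ge0$,*

$$\mathbb P(\omega_{S_s}\in B)\le(s+1)\,\mathbb P(\omega\in B).$$

*Proof.* Label vertices by finite words in the usual way. Let $V_x$ be the event that $x\in\omega$ and the walk visits $x$ by time $s$. Up to its first visit to $x$, the walk uses no offspring number in $\omega_x$. Hence, given $V_x$, the tree $\omega_x$ has the law of $\omega$. Therefore

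$$\mathbb P(\omega_{S_s}\in B)\le\sum_x\mathbb P(V_x,\ \omega_x\in B)=\mathbb P(\omega\in B)\sum_x\mathbb P(V_x).$$

The last sum is the expected number of vertices visited by time $s$, which is at most $s+1$. ∎

## 3. Waiting, then running

Fix $r\in(1,m)$, an integer $h\ge1$ and a finite set $J$ of positive integers. A *block from $x$* is a path that starts at $x$, stays in $\omega_x$, ends on its first arrival at height $|x|+h$, and has length in $J$.

Let $q(x)\le1$ be the total weight of the blocks from $x$. Define the mean *cost* and mean *duration* of a block by

$$c=\mathbb E[-\log_r q(o)],\qquad t=\mathbb E\Big[\sum_{\beta\text{ block from }o}|\beta|\,\frac{\pi(\beta)}{q(o)}\Big]\in[\min J,\max J].$$

Thus $c$ is the time that a population growing like $r^n$ needs to pay for one block, and $t$ is the time needed to traverse it.

**Proposition 4.** *Suppose that $\mathbb E[q(o)^{-\alpha}]<\infty$ for some $\alpha>0$. Then almost surely*

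$$\liminf_{n\to\infty} \frac{M_n}n\ge\frac h{\max(c,t)}.$$

*If $c\le t$, then also $\limsup_n N_n/n\le h/t$ almost surely.*

*Proof.* Put $L=\max(c,t)$. For an integer $K$ with $K^{2/3}\ge t$, set

$$b=K^{2/3},\qquad D=K(L-t)+3b,\qquad s=\lceil D+b\rceil .$$

**Step 1: most runs are regular.** A *run from $x$* is a concatenation $\gamma$ of $K$ blocks, with starting points $x_0=x,x_1,\dots,x_{K-1}$. The blocks can be recovered from $\gamma$ by cutting at first hitting times of levels. Choosing the blocks successively, each with probability proportional to its weight, gives the probability measure

$$Q_x(\gamma)=\frac{\pi(\gamma)}{q(x_0)\cdots q(x_{K-1})}.$$

Let $\tau_i$ be the length of the $i$-th block, and let $c_i=-\log_r q(x_{i-1})\ge0$. Call the run *regular* if

$$|\tau_1+\dots+\tau_j-jt|\le b\quad\text{and}\quad|c_1+\dots+c_j-jc|\le b\qquad\text{for all }j\le K.$$

Sample $\omega$, and then sample a run from $Q_o$. The law of the first $j$ blocks, and the values $c_1,\dots,c_j$, involve only offspring numbers at heights less than $jh$. Given those numbers and blocks, $\omega_{x_j}$ is therefore a fresh Galton–Watson tree. So the pairs $(\tau_i,c_i)$ are i.i.d. with mean $(t,c)$.

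The variable $\tau_i$ is bounded, and $c_i$ has an exponential moment by hypothesis. Hence both centred variables $\xi$ satisfy $\mathbb E e^{\theta\xi}\le e^{C\theta^2}$ for some $C$ and all small $|\theta|$. Chernoff's bound with $\theta=\pm K^{-1/2}$ shows that, for large $K$,

$$\mathbb E\big[Q_o(\text{not regular})\big]\le\varepsilon_K:=4Ke^{C-K^{1/6}}.$$

Call $x$ *good* if $Q_x(\text{regular})\ge\frac12$, and *bad* otherwise. For each $K$ this is a property of $\omega_x$. Markov's inequality and Lemma 3 give

$$\mathbb P(S_s\text{ is bad})\le2(s+1)\varepsilon_K. \tag{3}$$

**Step 2: one attempt.** Let $\eta$ be an initial segment of a regular run from $x$. Choose $j\in\{1,\dots,K\}$ with

$$\tau_1+\dots+\tau_{j-1}\le|\eta|\le\tau_1+\dots+\tau_j.$$

The possible completions of the $j$-th block have total weight at most $1$, and the probabilities of the later blocks sum to $1$. Hence $Q_x[\eta]\le\pi(\eta)\,r^{c_1+\dots+c_j}$. Regularity gives $|\eta|\ge(j-1)t-b\ge jt-2b$, so

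$$c_1+\dots+c_j\le jL+b\le jt+K(L-t)+b\le|\eta|+D .$$

Lemma 2 therefore applies to the restriction of $r^{-D}Q_x$ to the regular runs. It shows that a particle at a good vertex has, with $P_\omega$-probability at least $\frac12\delta r^{-D}$, a line of descendants that performs a regular run from that vertex. In that case we say that the particle *succeeds*.

**Step 3: many attempts.** Let $Y_s$ be the number of particles of generation $s$ at bad vertices. The genealogy is independent of $\omega$. Given both, the position of each particle of generation $s$ has the $P_\omega$-law of $S_s$. Thus, by (3),

$$\mathbb P(Y_s>Z_s/2)\le2\,\mathbb E[Y_s/Z_s]=2\,\mathbb P(S_s\text{ is bad})\le4(s+1)\varepsilon_K .$$

This is summable in $K$, because $s=O(K)$. Also $s\to\infty$ as $K\to\infty$. By Borel–Cantelli and (2), almost surely for all large $K$, at least $r^s/2$ particles of generation $s$ are at good vertices.

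Given $\omega$ and the process up to generation $s$, these particles succeed independently. The probability that there are at least $r^s/2$ of them and none succeeds is therefore at most

$$\big(1-\tfrac12\delta r^{-D}\big)^{r^s/2}\le\exp\big(-\tfrac14\delta r^{b}\big),$$

which is also summable. So almost surely, for all large $K$, some particle of generation $s$ succeeds.

Its run ends in generation $s+Kt+O(b)=KL+O(b)$, at a height between $Kh$ and $Kh+s$. Given a large $n$, take $K=\lfloor n/L\rfloor$. By (1),

$$M_n\ge Kh-O(b),\qquad N_n\le Kh+s+O(b).$$

Both claims follow, since $b=o(n)$, and $s=O(b)$ when $L=t$. ∎

## 4. Proof of Theorem 1

**Upper bound.** There is nothing to prove if $v=1$. Otherwise let $v<a\le1$, so that $I(a)>\log m$. The first moment bound

$$P_\omega(M_n\ge an)\le m^nP_\omega(|S_n|\ge an)$$

is summable for almost every $\omega$, by Theorem A. Apply Borel–Cantelli and let $a\downarrow v$ along a sequence. This gives $\limsup M_n/n\le v$ almost surely.

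**Lower bound.** Let $v_\lambda<a<v$, and choose $r$ with $I(a)<\log r<\log m$. For an integer $\ell\ge1$, take

$$h=\lceil a\ell\rceil\le\ell,\qquad J=\{1,\dots,\ell\}.$$

Then $t\le\ell$. Paths that take $h$ consecutive steps away from the root are blocks, and $\kappa/(\lambda+\kappa)\ge1/(1+\lambda)$ for every $\kappa\ge1$. Hence

$$q(o)\ge(1+\lambda)^{-\ell}. \tag{4}$$

In particular, Proposition 4 applies.

Suppose that $|S_\ell|\ge a\ell$. Stop the walk when it first reaches height $h$. The part of the stopped walk from its last visit to $o$ is a block. This block starts at one of the times $0,\dots,\ell-1$ and takes exactly one step from $o$. By the Markov property and a union bound,

$$P_\omega(|S_\ell|\ge a\ell)\le\ell(1+\lambda)\,q(o).$$

Theorem A now gives $\limsup_{\ell\to\infty}-\ell^{-1}\log q(o)\le I(a)$ almost surely. These random variables are uniformly bounded by (4), so the reverse Fatou lemma yields

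$$\limsup_{\ell\to\infty}\frac c\ell\le\frac{I(a)}{\log r}<1 .$$

Fix $\ell$ with $c\le\ell$. Proposition 4 gives $\liminf M_n/n\ge h/\ell\ge a$ almost surely. Let $a\uparrow v$ along a sequence. ∎

## 5. Complement: the minimal displacement

Let $d=\min\{k:p_k>0\}$. In this section assume that $d\ge2$ and $0<\lambda<d$.

**Theorem B** ([2, Theorem 1.2]). *Under these assumptions $v_\lambda>0$, and $I$ extends to a continuous, strictly decreasing function on $[0,v_\lambda]$ such that, for each $a\in(0,v_\lambda)$ and almost every $\omega$,*

$$\tfrac1n\log P_\omega(|S_n|<an)\longrightarrow-I(a).$$

The next result contains [1, Theorem 1.3]. We do not need to assume that the branching walk is transient.

**Theorem 5.** *Almost surely, $N_n/n\to\tilde v:=\inf\{a\in[0,v_\lambda]:I(a)\le\log m\}$.*

*Proof.* The first moment bound gives $\liminf N_n/n\ge\tilde v$, as in Section 4. For the other direction, fix $a\in(\tilde v,v_\lambda)$ and $r$ with $I(a)<\log r<\log m$. Put

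$$\sigma=\sqrt{\lambda/d}<1,\qquad\rho=\frac{2\sqrt{\lambda d}}{\lambda+d}<1.$$

Choose an integer $R\ge3$ with $\rho^R/\sigma<e^{-I(a)}$. For large $\ell$, use blocks with $h=\lceil a\ell\rceil\ge2$ and $J=\{\ell,\dots,R\ell\}$. Then $t\ge\ell$. We claim that

$$\limsup_{\ell\to\infty}-\ell^{-1}\log q(o)\le I(a)\quad\text{almost surely.} \tag{5}$$

*The claim implies the theorem.* One obtains blocks by making $\lceil\ell/2\rceil$ round trips between $o$ and its first child $1$, and then taking $h$ steps away from the root. Hence

$$q(o)^{-1/\ell}\le(1+\lambda)(\lambda+\kappa_o)(\lambda+\kappa_1)/\lambda .$$

The right side is integrable, so Proposition 4 applies. By (5) and the reverse Fatou lemma, $c\le\ell\le t$ for all large $\ell$. Thus $\limsup N_n/n\le\lceil a\ell\rceil/\ell$ almost surely. Let $\ell\to\infty$ and then $a\downarrow\tilde v$.

*Proof of the claim.* We have $\sigma\le\rho$, and $(\kappa\sigma+\lambda/\sigma)/(\kappa+\lambda)\le\rho$ for all $\kappa\ge d$. So $\rho^{-n}\sigma^{|S_n|}$ is a supermartingale, and

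$$P_\omega(|S_n|\le k\mid S_0=x)\le\rho^n\sigma^{|x|-k}. \tag{6}$$

Let $f_j$ be the weight of the paths of length $j$ from $o$ that first reach height $h$ at their last step. Split the walk at its first arrival at height $h$, at time $i+j$, and at its last previous visit to $o$, at time $i$. Applying (6) to the first and last pieces gives

$$P_\omega(|S_\ell|<a\ell)\le(1+\lambda)\sum_{i,j\ge0}\rho^if_j\,\rho^{(\ell-i-j)^+}\le O(\ell)\sum_jf_j\,\rho^{(\ell-j)^+}.$$

By (6) again, $f_j\le\rho^j\sigma^{-\ell}$. By the choice of $R$ and Theorem B, the terms with $j>R\ell$ are negligible. So for almost every $\omega$ and all large $\ell$, there is $j\le R\ell$ with

$$f_j\,\rho^{(\ell-j)^+}\ge e^{-\ell I(a)-o(\ell)}. \tag{7}$$

If $j<\ell$, we spend the missing time in a $d$-ary trap, as in [1, 2]. Given $\varepsilon>0$, choose $k\ge1$ whose Catalan number satisfies $\mathrm{Cat}_k\ge(2e^{-\varepsilon})^{2k}$. Almost surely there is a vertex $y$ such that every vertex of $\omega_y$ within distance $k$ of $y$ has exactly $d$ children. The closed paths of length $2k$ at $y$ inside $\omega_y$ have weight

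$$\mathrm{Cat}_k\,(\rho/2)^{2k}\ge(\rho e^{-\varepsilon})^{2k}.$$

Form closed paths of length $2i$ at $o$ by going to $y$, making as many such loops as fit, and returning. Fill the remaining steps with round trips along an edge at $o$. If $i<|y|$, use only round trips. For every $i\ge0$, these paths have total weight at least $C_1(\rho e^{-\varepsilon})^{2i}$, where $C_1=C_1(\omega,\varepsilon)>0$. Once $\ell$ is large, none of them reaches height $h$.

Take $i=\lceil(\ell-j)^+/2\rceil$ and place these closed paths before the paths counted by $f_j$. The resulting paths are distinct blocks. So (7) gives $q(o)\ge e^{-\ell(I(a)+\varepsilon)-o(\ell)}$, which proves (5). ∎

## 6. Why the waiting period matters

The embedded process in [1] has as its first generation the particles that reach height $n$ for the first time in their line of descent, by time $n/a$, without returning to $o$. Lemmas 2.9 and 2.10 of the revised arXiv version assert that this process survives with positive probability and is supercritical, for $v_\lambda<a<v$ and all large $n$.

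Take the binary tree, $\lambda=8$ and $1<m\le5/4$. Here $v_\lambda=0<v$. Away from the root, one step multiplies $2^{|S_k|}$ on average by

$$\tfrac15\cdot2+\tfrac45\cdot\tfrac12=\tfrac45.$$

So $(m^k2^{|S_k|})_{k\ge1}$, stopped at the first return time $\tau_o$ to the root, is a nonnegative supermartingale with initial value $2m$. Let $T_n$ be the hitting time of height $n$. By the many-to-one formula and optional stopping, the mean offspring number of the embedded process is at most

$$E_\omega\big[m^{T_n};\,T_n<\tau_o\big]\le2m\,2^{-n}.$$

The process is therefore subcritical for every $a$ and all large $n$.

The step that fails is the use of strict monotonicity of $I(a)/a$ in the proof of [1, Lemma 2.11]. That property follows from convexity when $v_\lambda>0$, but it need not hold when $v_\lambda=0$. Proposition 4 does not use it. When a block costs more than the branching during it pays for, that is, when $c>t$, the waiting period of length about $K(c-t)$ makes up the difference. So Theorem 1 holds exactly as stated in [1].
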